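\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\newtheorem{theorem}{\bf Theorem}
\newtheorem{corollary}{\bf Corollary}
\newtheorem{lemma}{\bf Lemma}
\newtheorem{problem}{\bf Problem}
\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}
\title{Every $p$-Function Comes from a Renewal Process or a Subordinator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kingman (1964, 1968) determined the standard $p$-functions of regenerative phenomena, and showed that a measurable $p$-function is either a multiple of a standard one or zero almost everywhere. We complete the classification by determining all $p$-functions, with no regularity assumption. We also find all infinitely divisible $p$-functions, and deduce Kesten's (1969) theorem that a strictly increasing subordinator without drift does not hit points.
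\end{abstract}

\section{Introduction}
The $p$-functions of Kingman (1964) are the continuous-time counterparts of renewal sequences. The probability that a Markov process occupies its initial state at time $t$ is a $p$-function of $t$, and so is the probability that a subordinator hits the point $t$. A $p$-function is called standard if it tends to one at the origin, and Kingman (1964) described the standard ones by a L\'evy--Khintchine formula. He later showed that a Lebesgue measurable $p$-function is a constant multiple of a standard one unless it vanishes almost everywhere (Kingman 1968). This leaves two classes: the $p$-functions that vanish almost everywhere, and those that are not measurable. The first already contains every regenerative phenomenon indexed by the rationals. To our knowledge neither class has been described. See Kingman (1972) for the general theory, and Kingman (2006) for a survey of its problems, including that of classification.

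Here we give a formula for every $p$-function. There are two kinds. A $p$-function of the first kind lists the atoms of the renewal measure of a discrete distribution. One of the second kind has a dense subgroup $H$ of $\R$ attached to it. A subordinator with unit drift carries a label in $\R/H$ which changes at a finite rate, and the phenomenon occurs at $t$ if the subordinator hits $t$ with label $t+H$ and an independent coin shows heads. The main difficulty is to produce $H$ when nothing is known about the behavior of $p$ near zero. We use a first-passage identity to show that, unless $p$ is of the first kind, it is almost invariant under suitable small shifts. It follows that $p/\sup p$ is again a $p$-function, and the subgroup can be read off from this function. The result is stated, with an example, in Section~2 and proved in Section~3.

Section~4 has two applications. We extend Kendall's (1967, 1968) description of infinite divisibility by log-convexity to all $p$-functions, and we derive Kesten's (1969) theorem on the points hit by a subordinator.

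\section{Classification of $p$-functions}
A function $p:(0,\infty)\to[0,1]$ is a \emph{$p$-function} if there is a $\{0,1\}$-valued process $(Z_t)_{t>0}$, called a regenerative phenomenon, such that
\begin{equation}
\label{def}
\Pr(Z_{t_1}=\cdots=Z_{t_n}=1)=\prod_{i=1}^n p(t_i-t_{i-1}),\quad 0=t_0<t_1<\cdots<t_n.
\end{equation}
Nothing is assumed about the sample paths. We put $p(0)=1$, and call $p$ \emph{standard} if $p(t)\to1$ as $t\downarrow0$. The known results are as follows.

\begin{theorem}[Kingman (1964, 1968); for Part 2 see Bertoin (1999), Chapter 1]
\label{known}
\mbox{}
\begin{enumerate}
\item
The standard $p$-functions are exactly the continuous functions $q$ on $[0,\infty)$ whose Laplace transform is $1/\phi(\theta),\ \theta>0$, where
\begin{equation}
\label{phi}
\phi(\theta)=\kappa+\theta+\int_{(0,\infty)}(1-e^{-\theta x})\,\mu({\rm d}x).
\end{equation}
Every $\kappa\geq0$ and every measure $\mu$ with $\int\min(1,x)\,\mu({\rm d}x)<\infty$ can occur, and $q$ is strictly positive.
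\item
For every $t\geq0$, $q(t)$ is the probability that the subordinator with unit drift, L\'evy measure $\mu$ and killing rate $\kappa$ takes the value $t$.
\item
A Lebesgue measurable $p$-function either vanishes almost everywhere or equals $aq$ on $(0,\infty)$, with $0<a\leq1$ and $q$ standard.
\end{enumerate}
\end{theorem}

We call $\kappa$ the killing rate of $q$. Part 3 is not used below. The question left by Theorem~\ref{known} is the following.

\begin{problem}
\label{prob}
Determine all $p$-functions, including those that vanish almost everywhere and those that are not measurable.
\end{problem}

Let $H$ be a dense subgroup of $\R$, and let $\Gamma=\R/H$, regarded as an abstract group. Let $q$ be a standard $p$-function with killing rate $\kappa$. Let $\nu=(\nu_g)_{g\in\Gamma}$ be a family of measures on $[0,\infty)$ whose total masses $\|\nu_g\|$ satisfy
\begin{equation}
\label{mass}
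\|\nu_0\|=0,\qquad \sum_{g\in\Gamma}\|\nu_g\|\leq\kappa.
\end{equation}
In particular only countably many $\nu_g$ are nonzero. For $g\in\Gamma$ define
\begin{equation}
\label{series}
u_g=1_{\{g=0\}}\,q+\sum_{n=1}^\infty\ \sum_{g_1+\cdots+g_n=g}q^{*(n+1)}*\nu_{g_1}*\cdots*\nu_{g_n},
\end{equation}
where $q^{*(n+1)}$ is a convolution power with respect to Lebesgue measure on $[0,\infty)$. For $n\geq1$ this power is continuous and at most $t^n/n!$. Hence each $u_g$ is continuous on $[0,\infty)$, and
\begin{equation}
\label{bound}
\sum_{g\in\Gamma}\ \sup_{0\leq s\leq t}\left|u_g(s)-1_{\{g=0\}}\,q(s)\right|\leq e^{\kappa t}-1.
\end{equation}
Our main result solves Problem~\ref{prob}.

\begin{theorem}
\label{main}
A function $p$ on $(0,\infty)$ is a $p$-function if and only if one of the following holds.
\begin{itemize}
\item[(i)]
There is a function $f\geq0$ on $(0,\infty)$ with $\sum_t f(t)\leq1$ such that
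$$p(t)=\sum_{n=1}^\infty\ \sum_{s_1+\cdots+s_n=t}f(s_1)\cdots f(s_n),\quad t>0.$$
\item[(ii)]
There are $a\in(0,1]$, a dense subgroup $H$ of $\R$, a standard $p$-function $q$ and a family $\nu$ satisfying (\ref{mass}) such that
$$p(t)=a\,u_{t+H}(t),\quad t>0.$$
\end{itemize}
Case (i) occurs if and only if $\sum_{0<t\leq1}p(t)<\infty$, and Case (ii) if and only if this sum is infinite. The function $f$ in (i), and the parameters $a,H,q,\nu$ in (ii), are determined by $p$.
\end{theorem}

When $H=\R$, Case (ii) reduces to $p=aq$. For an example of a different nature, let $H=\mathbf{Q}$ and $q(t)=e^{-t}$, let $\nu_g$ be the unit mass at $0$ for $g=\sqrt2+\mathbf{Q}$, and let all other $\nu_g$ vanish. With $a=1$ we obtain
$$p(t)=\begin{cases}e^{-t}t^n/n!, & t\in n\sqrt2+\mathbf{Q},\quad n=0,1,\ldots,\\ 0, & \text{otherwise}.\end{cases}$$
This is a Borel $p$-function with countable support which does not come from a renewal process.

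Theorem~\ref{main} also covers phenomena indexed by the positive elements of a subgroup $G$ of $\R$, because (\ref{def}) continues to hold if $Z_t$ and $p(t)$ are set to zero for $t\notin G$. The measurable case can now be stated in full.

\begin{corollary}
\label{meas}
Let $p$ be a $p$-function.
\begin{enumerate}
\item
It vanishes almost everywhere if and only if it falls under (i), or under (ii) with $H$ a null set. It fails to be Lebesgue measurable if and only if it falls under (ii) with $H$ not measurable.
\item
If $p$ is bounded away from zero on some measurable set of positive measure, then it is a multiple of a standard $p$-function.
\end{enumerate}
\end{corollary}

Part 2 contains Part 3 of Theorem~\ref{known}, and does not assume that $p$ is measurable.

\section{Proof of Theorem \ref{main}}
Let $p$ be a $p$-function. By (\ref{def}) and a monotone class argument, if $A\subset\{Z_s=1\}$ belongs to the $\sigma$-field generated by $Z_u,\ u\leq s$, and $B$ belongs to the product $\sigma$-field, then
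\begin{equation}
\label{regen}
\Pr\left(A,\ (Z_{s+t})_{t>0}\in B\right)=\Pr(A)\Pr\left((Z_t)_{t>0}\in B\right).
\end{equation}
For a finite set $T\subset(0,\infty)$ and $s\in T$, let $f_T(s)$ be the probability that $s$ is the first point of $T$ at which $Z$ equals one. Write $|f_T|=\sum_{s\in T}f_T(s)$. From (\ref{regen}) we get the first-passage identity
\begin{equation}
\label{fp}
p(t)=\sum_{s\in T}f_T(s)p(t-s)+\Pr(Z=0\text{ on }T,\ Z_t=1),\quad t>\max T,
\end{equation}
whose last term lies between $0$ and $1-|f_T|$. The choice $T=\{s\}$ gives Kingman's inequalities
\begin{equation}
\label{two}
p(s)p(t)\leq p(s+t)\leq p(s)p(t)+1-p(s),
\end{equation}
and hence
\begin{equation}
\label{mod}
|p(s+t)-p(t)|\leq1-p(s),\quad s,t\geq0.
\end{equation}
We shall also use the fact that a law on $\{0,1\}^n$ is determined by its mixed moments. By Kolmogorov's theorem, a $\{0,1\}$-valued process with prescribed mixed moments therefore exists as soon as these moments can be realized on each finite index set.

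The two cases of Theorem~\ref{main} are separated by
$$\pi(\epsilon)=\sup\{|f_T|:\ T\subset(0,\epsilon]\text{ finite}\}.$$

\begin{lemma}
\label{discrete}
If $\pi(\epsilon)<1$ for some $\epsilon>0$, then $p$ has the form (i).
\end{lemma}
\begin{proof}
Let $T$ be a finite subset of $(x,x+\epsilon]$, where $x\geq0$, and let $N=\sum_{t\in T}Z_t$. Applying (\ref{regen}) at the $k$th point of $T$ where $Z=1$ gives $\Pr(N\geq k+1)\leq\pi(\epsilon)\Pr(N\geq k)$ for $k\geq1$. Thus
$$\sum_{t\in T}p(t)=\E N\leq\frac1{1-\pi(\epsilon)},$$
and $p$ is summable on bounded intervals. The set $\{t:p(t)>0\}$ therefore generates a countable group $G$, and almost surely $\{t\in G:\ t>0,\ Z_t=1\}$ has finitely many points in each bounded interval. List its points as $\tau_1<\tau_2<\cdots$, where the list may terminate, and put $f(t)=\Pr(\tau_1=t)$. Since $G-s=G$ for $s\in G$, (\ref{regen}) gives
$$\Pr(\tau_n=s,\ \tau_{n+1}=s+t)=\Pr(\tau_n=s)f(t).$$
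For $t\in G$ the formula in (i) now follows from $p(t)=\sum_n\Pr(\tau_n=t)$. For $t\notin G$ both of its sides vanish.
\end{proof}

In Lemmas \ref{shift}--\ref{rep} we assume that $\pi(\epsilon)=1$ for all $\epsilon>0$. For each integer $k\geq2$ choose a finite $T\subset(0,1/k]$ with $|f_T|\geq1-1/k$. Let $\xi,\xi_1,\xi_2,\ldots$ be independent with distribution $f_T/|f_T|$, and put $\sigma_0=0$ and $\sigma_j=\xi_1+\cdots+\xi_j$. The dependence on $k$ is suppressed. These variables take finitely many values, so the expectations below require no measurability of $p$.

\begin{lemma}
\label{shift}
For each fixed $t>0$ and $j\geq1$, we have $\E|p(t-\sigma_j)-p(t)|\to0$ as $k\to\infty$.
\end{lemma}
This is an approximate form of the theorem of Choquet and Deny (1960), and we adapt a familiar mean-square proof of that theorem.
\begin{proof}
By (\ref{fp}), $|p(t)-\E p(t-\xi)|\leq1/k$ for $t>1/k$. Iteration gives
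\begin{equation}
\label{harm}
|p(t)-\E p(t-\sigma_j)|\leq j/k,\quad t>j/k.
\end{equation}
For $t>1/k$ let $v(t)=\E[p(t-\xi)-p(t)]^2$. Then
\begin{align*}
v(t)&=\E p(t-\xi)^2-p(t)^2-2p(t)\left[\E p(t-\xi)-p(t)\right]\\
&\leq\E p(t-\xi)^2-p(t)^2+2/k.
\end{align*}
Let $n=\lfloor\sqrt k\rfloor$ and $t>n/k$. Applying this bound at $t-\sigma_i$ and telescoping, we get
$$\sum_{i=0}^{n-1}\E v(t-\sigma_i)\leq1+2n/k.$$
Choose $i<n$ with $\E v(t-\sigma_i)\leq1/n+2/k$. For $0<s\leq1/k$, using (\ref{harm}) at both $t$ and $t-s$ yields
$$|p(t-s)-p(t)|\leq\E|p(t-\sigma_i-s)-p(t-\sigma_i)|+2n/k.$$
Average over $s$ with the distribution of $\xi$. By the Cauchy--Schwarz inequality,
$$\E|p(t-\xi)-p(t)|\leq\epsilon_k\equiv(1/n+2/k)^{1/2}+2n/k,\quad t>n/k.$$
The bound $\epsilon_k$ does not depend on $t$ and tends to zero. The triangle inequality now gives $\E|p(t-\sigma_j)-p(t)|\leq j\epsilon_k$ for $t>(n+j)/k$.
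\end{proof}

Let $a=\sup_{t>0}p(t)$, which is positive because $\pi(1)=1$. Put $\bar p(t)=p(t)/a$ for $t>0$, and $\bar p(0)=1$.

\begin{lemma}
\label{unthin}
The function $\bar p$ is a $p$-function, and $\limsup_{t\downarrow0}\bar p(t)=1$.
\end{lemma}
\begin{proof}
Fix $0=t_0<t_1<\cdots<t_n$ and an integer $m\geq1$. There are numbers
$$0=s_0<s_1<\cdots<s_{nm}<\min_i(t_i-t_{i-1})$$
such that
\begin{equation}
\label{close}
\left|p\big(t_j-t_i-(s_l-s_{l'})\big)-p(t_j-t_i)\right|\leq1/m
\end{equation}
whenever $0\leq i<j\leq n$ and $0\leq l'<l\leq nm$. Indeed, $\sigma_l-\sigma_{l'}$ is distributed as $\sigma_{l-l'}$, so by Lemma~\ref{shift} the choice $s_l=\sigma_l$ meets these finitely many conditions with probability tending to one as $k\to\infty$. Define
$$W_i^{(m)}=\frac1{am}\sum_{l=(i-1)m+1}^{im}Z_{t_i-s_l},\quad 1\leq i\leq n.$$
The $m$ times in this sum are distinct and lie in $(t_{i-1},t_i)$, and later sums use larger indices $l$. Hence (\ref{def}) and (\ref{close}) show that, for $0=i_0<i_1<\cdots<i_r\leq n$,
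\begin{equation}
\label{mixed}
\lim_{m\to\infty}\E\left[W_{i_1}^{(m)}\cdots W_{i_r}^{(m)}\right]=\prod_{j=1}^r\bar p(t_{i_j}-t_{i_{j-1}}).
\end{equation}
The probability that $Z=1$ at $r$ distinct times is at most $a^r$. Among the $r$-tuples drawn from $m$ times, the proportion with a repetition is at most $\binom r2/m$. Therefore
\begin{equation}
\label{power}
\E\left[(W_i^{(m)})^r\right]\leq1+\binom r2\frac1{ma^r},\quad r\geq1.
\end{equation}

The vectors $W^{(m)}$ lie in $[0,1/a]^n$, so a subsequence converges in distribution to some $W$. By (\ref{power}), $\E W_i^r\leq1$ for every $r$, which forces $W_i\leq1$ almost surely. Given $W$, take independent Bernoulli variables with means $W_1,\ldots,W_n$. By (\ref{mixed}) their mixed moments are those required by (\ref{def}) for $\bar p$. Thus $\bar p$ is a $p$-function.

Given $\eta>0$, choose $t>0$ with $\bar p(t)>1-\eta$. By Lemma~\ref{shift} there are arbitrarily small $s>0$ with $\bar p(t-s)>1-\eta$. For these, (\ref{two}) applied to $\bar p$ gives
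$$\bar p(t)\leq\bar p(t-s)\bar p(s)+1-\bar p(t-s)\leq\bar p(s)+\eta,$$
so that $\bar p(s)>1-2\eta$.
\end{proof}

\begin{lemma}
\label{group}
There is a dense subgroup $H$ of $\R$ such that $\bar p(t)-1_H(t)\to0$ as $t\downarrow0$.
\end{lemma}
\begin{proof}
Let $0<s<t$, and write $x=\bar p(s)$ and $y=\bar p(t-s)$. By (\ref{two}), both $x(1-y)$ and $y(1-x)$ are at most $1-\bar p(t)$. Averaging with weights $1-x$ and $x$ gives
\begin{equation}
\label{osc}
\bar p(s)(1-\bar p(s))\leq1-\bar p(t),\quad0<s<t.
\end{equation}
(This inequality holds for every $p$-function; it goes back to Davidson (1968) and Blackwell and Freedman (1968).) Since $\sup_{t>0}\bar p(t)=1$, we deduce that
\begin{equation}
\label{zeroone}
\bar p(s)(1-\bar p(s))\to0,\quad s\downarrow0.
\end{equation}

Let $\rho(t)=1-\bar p(|t|)$ for $t\in\R$. One of $|s|,\ |t|,\ |s+t|$ is the sum of the other two, so (\ref{mod}) gives
\begin{equation}
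\label{subadd}
\rho(s+t)\leq\rho(s)+\rho(t),\quad s,t\in\R.
\end{equation}
By (\ref{zeroone}) there is an interval $I=(-\epsilon,\epsilon)$ on which $\rho$ takes no value in $[1/4,1/2]$. Let $V=\{t\in I:\rho(t)<1/4\}$. Then $V=-V$, and $(V+V)\cap I\subset V$ by (\ref{subadd}). Let $H$ be the group generated by $V$. It is dense, because $V$ contains arbitrarily small positive numbers by Lemma~\ref{unthin}.

We claim that $H\cap I=V$. Write $h\in H\cap I$ as a sum of nonzero elements of $V$, and order the terms as follows. If the current partial sum is nonnegative, take a negative term next, and otherwise take a positive term. When no such term is left, the remaining partial sums move monotonically to $h$. All partial sums then lie in $I$, and so by induction in $V$. This proves the claim. On $(0,\epsilon)$ we therefore have $\bar p>3/4$ on $H$ and $\bar p<1/2$ off $H$, and the lemma follows from (\ref{zeroone}).
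\end{proof}

By (\ref{mod}) and Lemma~\ref{group}, $\bar p$ is uniformly continuous on the positive part of each coset $g\in\Gamma=\R/H$. As $g$ is dense, this restriction extends to a continuous function $p_g$ on $[0,\infty)$, with $p_g(0)=1_{\{g=0\}}$. Thus $p(t)=a\,p_{t+H}(t)$ for $t>0$. We identify the functions $p_g$ by discrete approximation, the method that Kingman (1964, 1965) used for standard phenomena and for finite systems of them.

\begin{lemma}
\label{rep}
There are a standard $p$-function $q$ and a family $\nu$ satisfying (\ref{mass}) such that $p_g=u_g$ for all $g\in\Gamma$.
\end{lemma}
\begin{proof}
Take finitely many distinct pairs $(t_i,g_i)\in(0,\infty)\times\Gamma$. Observe a phenomenon with $p$-function $\bar p$ at times $t_i'\in g_i$, and let $t_i'\to t_i$. All mixed moments converge. Those involving two pairs with the same first coordinate tend to zero, by Lemma~\ref{group}. In the limit we obtain $\{0,1\}$-valued variables $Y(t,g)$ such that $Y(t,g)Y(t,g')=0$ almost surely for $g\neq g'$, and
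\begin{equation}
\label{Y}
\E\prod_{i=1}^nY(t_i,g_i)=\prod_{i=1}^np_{g_i-g_{i-1}}(t_i-t_{i-1}),\quad0=t_0<t_1<\cdots<t_n,
\end{equation}
where $g_0=0$. In particular $\sum_gp_g(t)\leq1$. Considering rational $t$, we see that the $g$ with $p_g\not\equiv0$ generate a countable subgroup $\Gamma_0$.

Regard $P(t)=(p_g(t))_{g\in\Gamma_0}$ as an element of the convolution algebra $\ell^1(\Gamma_0)$, whose unit is $\delta=P(0)$. For $s,t>0$,
$$p_g(s+t)-p_0(s)p_g(t)=\Pr\left(Y(s,0)=0,\ Y(s+t,g)=1\right),$$
and the sum of these terms over $g$ is at most $1-p_0(s)$. Hence
$$\|P(s+t)-P(t)\|\leq2(1-p_0(s)),$$
which also holds for $t=0$. Thus $P$ is bounded and uniformly continuous in norm. For $\theta,h>0$ put
$$r(\theta)=\int_0^\infty e^{-\theta t}P(t)\dd t,\qquad r_h(\theta)=h\sum_{n=0}^\infty e^{-\theta nh}P(nh).$$
In norm, $r_h(\theta)\to r(\theta)$ as $h\downarrow0$, and $\theta r(\theta)\to\delta$ as $\theta\to\infty$. So there is $\theta_0>0$ such that $r(\theta)$ is invertible for $\theta\geq\theta_0$, and $r(\theta)^{-1}/\theta\to\delta$.

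Fix $h$. For $n\geq1$ and $g\in\Gamma_0$ let
$$f_n(g)=\E\Big[Y(nh,g)\prod_{j=1}^{n-1}\Big(1-\sum_{g'\in\Gamma_0}Y(jh,g')\Big)\Big].$$
These are probabilities of disjoint events, so $\sum_{n,g}f_n(g)\leq1$. Decomposing according to the first $j$ at which some $Y(jh,g')$ equals one, and using (\ref{Y}), we get
$$P(nh)=\sum_{j=1}^nf_j*P((n-j)h),\quad n\geq1.$$
Consequently
\begin{equation}
\label{inverse}
r_h(\theta)^{-1}=\frac1h\Big(\delta-\sum_{n=1}^\infty e^{-\theta nh}f_n\Big)=\phi_h(\theta)\delta-\hat\nu^h(\theta).
\end{equation}
Here $\phi_h(\theta)=h^{-1}(1-\sum_ne^{-\theta nh}f_n(0))$, the measure $\nu_g^h$ has mass $f_n(g)/h$ at $nh$ for $g\neq0$, $\nu_0^h=0$, and $\hat\nu^h(\theta)$ is the family of their Laplace transforms. Note that
\begin{equation}
\label{massh}
\sum_g\|\nu_g^h\|\leq\phi_h(0)\leq\phi_h(\theta),\quad\theta>0.
\end{equation}

Inversion is continuous in a Banach algebra, so for $\theta\geq\theta_0$ the expression (\ref{inverse}) converges to $r(\theta)^{-1}$ as $h\downarrow0$. In particular $\phi_h(\theta_0)$ remains bounded. Each $\phi_h$ is a Bernstein function, so $\phi_h(\theta)\leq\max(1,\theta/\theta_0)\phi_h(\theta_0)$. By Helly's theorem and (\ref{massh}), there is a sequence $h\downarrow0$ along which $\phi_h$ converges pointwise on $(0,\infty)$ to some $\phi$, and each $\nu_g^h$ converges vaguely on $[0,\infty)$ to some $\nu_g$. The masses being bounded, the Laplace transforms converge for $\theta>0$. Comparing coordinates gives
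$$r(\theta)^{-1}=\phi(\theta)\delta-\hat\nu(\theta),\quad\theta\geq\theta_0.$$
A finite pointwise limit of Bernstein functions is a Bernstein function (Schilling, Song and Vondra\v cek 2012, Chapter 3). Since $\phi(\theta)/\theta\to1$, the function $\phi$ has the form (\ref{phi}). Let $q$ be the corresponding standard $p$-function, and put $\nu_g=0$ for $g\notin\Gamma_0$. By (\ref{massh}) and Fatou's lemma, $\sum_g\|\nu_g\|\leq\phi(\theta)$ for every $\theta>0$. Letting $\theta\downarrow0$ gives (\ref{mass}).

Finally, $\|\hat\nu(\theta)\|\leq\kappa<\phi(\theta)$, so
\begin{equation}
\label{neumann}
r(\theta)=\big(\phi(\theta)\delta-\hat\nu(\theta)\big)^{-1}=\sum_{n=0}^\infty\phi(\theta)^{-(n+1)}\hat\nu(\theta)^{*n},\quad\theta\geq\theta_0.
\end{equation}
The coordinate $g$ of the right side is the Laplace transform of (\ref{series}). Both $p_g$ and $u_g$ are continuous, so they are equal. For $g\notin\Gamma_0$ both vanish.
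\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemmas \ref{discrete}--\ref{rep} show that every $p$-function has the form (i) or (ii).

Conversely, in Case (i) let $Z_t$ indicate a renewal at $t$ in the possibly terminating renewal process whose steps have mass function $f$. Then (\ref{def}) holds.

In Case (ii), let $\Gamma_0$ be the countable group generated by $\{g:\nu_g\neq0\}$. Let $S^0$ be a subordinator with unit drift and with the L\'evy measure $\mu$ of $q$. Add to $(S^0,0)$ an independent compound Poisson process on $[0,\infty)\times\Gamma_0$ whose jumps fall in ${\rm d}x\times\{g\}$ at rate $\nu_g({\rm d}x)$. Kill the sum at rate $\kappa-\sum_g\|\nu_g\|$, and call the result $(S,L)$. Let $\tau_0=0$, and let $\tau_1<\tau_2<\cdots$ be the times of the added jumps.

Killed at $\tau_1$, the process $S$ is the subordinator in Part 2 of Theorem~\ref{known}. The measure $\int_0^\infty e^{-\kappa s}\Pr(S_s^0\in{\rm d}x)\dd s$ has Laplace transform $1/\phi$, and so equals $q(x)\dd x$. Therefore
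$$\Pr(\text{alive at }\tau_1,\ S_{\tau_1}\in{\rm d}x,\ L_{\tau_1}=g)=(q*\nu_g)(x)\dd x.$$
By the strong Markov property and Part 2 of Theorem~\ref{known}, the probability that $(S,L)$ visits $(t,g)$ during $[\tau_n,\tau_{n+1})$ is the $n$th term of (\ref{series}), counting $1_{\{g=0\}}q$ as the term $n=0$. These events are disjoint because $S$ increases strictly. Hence $(t,g)$ is visited with probability $u_g(t)$. Points are visited in the order of their first coordinates. So, by the strong Markov property again, the points $(t_i,t_i+H)$ with $0=t_0<t_1<\cdots<t_n$ are all visited with probability
$$\prod_{i=1}^nu_{t_i-t_{i-1}+H}(t_i-t_{i-1}).$$
Take independent Bernoulli variables $B_t$ with mean $a$, independent of $(S,L)$. Let $Z_t=B_t$ if $(t,t+H)$ is visited, and $Z_t=0$ otherwise. Then (\ref{def}) holds with $p(t)=a\,u_{t+H}(t)$.

It remains to distinguish the cases and to prove uniqueness. In Case (i), with $\hat f(\theta)=\sum_te^{-\theta t}f(t)<1$,
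$$1+\sum_{t>0}e^{-\theta t}p(t)=\frac1{1-\hat f(\theta)},\quad\theta>0.$$
Thus $p$ is summable on $(0,1]$ and determines $f$. In Case (ii), (\ref{bound}) gives
\begin{equation}
\label{germ}
p(t)-a1_H(t)\to0,\quad t\downarrow0.
\end{equation}
Thus $p$ is not summable on $(0,1]$, $a=\limsup_{t\downarrow0}p(t)$, and for small $\epsilon$
\begin{equation}
\label{level}
H\cap(0,\epsilon)=\{t\in(0,\epsilon):\ p(t)>a/2\}.
\end{equation}
This determines $H$, since for any $h\in H\cap(0,\epsilon)$ the group $H$ is the union of the translates of $H\cap[0,\epsilon)$ by multiples of $h$. Each $u_g$ is then determined by its values on the dense set $g\cap(0,\infty)$. Inverting the family of their Laplace transforms, as in (\ref{neumann}), recovers $\phi$ and $\nu$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{meas}]
In Case (i), $p$ vanishes off a countable set, so we need only consider Case (ii). There $p$ vanishes off countably many cosets of $H$. If $H$ is null, then $p=0$ almost everywhere, and if $H=\R$, then $p=aq$ is continuous and positive. If $p$ is measurable, then so is $H$ by (\ref{level}), and by Steinhaus's theorem $H$ is either null or equal to $\R$. This proves Part 1.

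For Part 2, suppose that $p\geq c>0$ on a bounded measurable set $A$ of positive measure. By (\ref{bound}), $A$ meets only finitely many cosets of $H$, and hence so does $A-A$. But $A-A$ contains an interval, which meets every coset. Thus $\R/H$ is finite. Since it is divisible, it is trivial.
\end{proof}

\section{Infinite divisibility and the points hit by a subordinator}
A $p$-function $p$ is \emph{infinitely divisible} if $p^{1/n}$ is a $p$-function for every $n\geq1$. The same term is used for renewal sequences. Building on Kaluza (1928), Kendall (1967) showed that the strictly positive infinitely divisible renewal sequences are exactly the positive, nonincreasing, log-convex sequences starting from one. Kendall (1968) showed that the infinitely divisible standard $p$-functions are exactly the continuous functions on $[0,\infty)$ with these same properties. Theorem~\ref{main} allows us to remove the assumption that $p$ is standard.

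\begin{corollary}
\label{id}
A function $p$ is an infinitely divisible $p$-function if and only if $p(t)=\ell(t)1_G(t)$ for $t>0$, where $G$ is a subgroup of $\R$ and $\ell$ is a positive, nonincreasing, log-convex function on $[0,\infty)$ with $\ell(0)=1$. The function $\ell$ may be discontinuous at $0$.
\end{corollary}
\begin{proof}
The stated class is closed under taking roots, so for sufficiency we need only check that its members are $p$-functions. If $G$ is dense, this is Case (ii) with $H=G,\ a=\ell(0+),\ \nu=0$ and $q=\ell/a$ on $(0,\infty)$. If $G=h\mathbf{Z}$ with $h>0$, then $(\ell(jh))_{j\geq0}$ is a renewal sequence and we are in Case (i). If $G=\{0\}$, then $p=0$.

Now let $p$ be infinitely divisible, and put $G=\{t\in\R:p(|t|)>0\}$. The inequality (\ref{subadd}) holds with any $p$-function in place of $\bar p$. Applying it to $p^{1/n}$ and letting $n\to\infty$ shows that $G$ is a group. The case $G=\{0\}$ is trivial. If $G=h\mathbf{Z}$ with $h>0$, apply Kendall (1967) to the sequence $p(jh)$ and interpolate its logarithm linearly.

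Otherwise $G$ is dense. Fix a positive $t\in G$, and choose $N$ with $1-p(t)^{1/N}<3/16$. Let $s\in G\cap(0,t)$ and $x_n=p(s)^{1/n}$. By (\ref{osc}) applied to $p^{1/n}$, we have $x_n\notin[1/4,3/4]$ for $n\geq N$. If $x_n<1/4$ for such an $n$, then $x_{2n}<1/2$, and so $x_{2n}<1/4$. As $x_n\to1$, this is impossible. Hence $p>(3/4)^N$ on $G\cap(0,t)$, and $p$ falls under Case (ii). By (\ref{germ}), $H$ and $G$ agree near zero, and so $H=G$. Since $p$ vanishes off $H$, we have $\nu=0$ and $p=aq1_G$. The same argument applies to $p^{1/n}$ and shows that $q^{1/n}$ is a standard $p$-function. By Kendall (1968), $q$ is nonincreasing and log-convex, and we take $\ell=aq$ on $(0,\infty)$.
\end{proof}

Because Theorem~\ref{main} is a statement about every $t$, it also yields results for which an almost-everywhere version is easy. The following theorem of Kesten (1969) is an instance. Other proofs are due to Bretagnolle (1971) and Andrew (2006). The proof of Theorem~\ref{main} used hitting probabilities only for positive drift, so the argument is not circular.

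\begin{corollary}[Kesten (1969)]
Let $S$ be a subordinator with zero drift and infinite L\'evy measure. For every $t>0$, the probability that $S$ takes the value $t$ is zero.
\end{corollary}
\begin{proof}
We may assume that there is no killing. Call the probability $p(t)$. By the strong Markov property, $p$ is a $p$-function. Let $\mathcal R$ be the closure of the range of $S$. It is a null set, because $S$ is the sum of its jumps.

Suppose that $p$ falls under Case (ii). Given $t>0$, choose $t_k\in H$ with $t_k\to t$. Since $\mathcal R$ is closed,
$$\Pr(t\in\mathcal R)\geq\limsup_kp(t_k)=a\,u_0(t)\geq aq(t)>0.$$
By Fubini's theorem $\mathcal R$ has positive expected measure, a contradiction.

So $p$ falls under Case (i), and vanishes off a countable set. For $s>0$ the law of $S_s$ has no atoms, because the L\'evy measure is infinite (Sato 1999, Theorem 27.4). The Markov property at time $s$ gives
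$$p(t)\leq\Pr(S_s\geq t)+\E\left[p(t-S_s);\ S_s<t\right]=\Pr(S_s\geq t),$$
and the right side tends to zero as $s\downarrow0$.
\end{proof}

\end{document}
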